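\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Polynomial Second Order Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Lagrangian for the Standard Model fermions that is second order in derivatives, contains only unprimed 2-component spinors, and is polynomial in all fields. It is manifestly gauge invariant and includes Majorana neutrino masses. Earlier second order Lagrangians contain the inverse of the Higgs field, so they have infinitely many vertices and are singular in every electroweak instanton background. We prove that the new one has exactly the propagators and zero modes of the first order theory in every instanton sector. It therefore accounts for baryon number violation, although its fermions form a vector-like representation. Its kinetic term degenerates where the Higgs field vanishes, and we show that this is unavoidable. An index obstruction excludes every gauge-invariant second order formulation of three generations that stays elliptic there, including any that is renormalizable by power counting.
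\end{abstract}

\section{Introduction}

This paper concerns the second order description of the fermions of the Standard Model (SM). In that description the primed 2-component spinors are integrated out. Half of the fields remain, and their propagators have no spinor structure. We show that this can be done with a polynomial Lagrangian, and without excluding the field configurations responsible for baryon number violation.

Second order fermions go back to Feynman and Gell-Mann \cite{FG} and Brown \cite{Brown}, and were developed into a calculational method in \cite{Morgan,CS}. Chalmers and Siegel \cite{CS} noted that a mass generated by a Higgs field makes the reduced action non-linear in that field. Espin and Krasnov \cite{EK} constructed the second order Lagrangian of the full SM, which is our starting point. Anomalies and perturbative unitarity were then examined, for Weyl and Dirac fermions, in \cite{Espin}. Independently, Salcedo \cite{Salcedo} expressed the chiral determinant through a second order operator of the same kind and a Wess--Zumino--Witten term, assuming that the mass matrix is nowhere singular. More recently, Yonekura \cite{Yonekura} used second order operators in one higher dimension to describe chiral fermions as boundary modes.

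The four-dimensional constructions all divide by the Higgs field $\phi$. In \cite{EK} the kinetic term is proportional to $1/|\phi|$, and Majorana masses add a term proportional to $1/|\phi|^2$. This has two consequences. There are vertices with arbitrarily many Higgs legs. More seriously, the Lagrangian is undefined where $\phi=0$. The electroweak instanton number equals the signed number of zeros of $\phi$, so every configuration with non-zero instanton number is affected.

Our main result removes both restrictions. The Lagrangian is
\begin{equation}\label{main}
\cL=-2\,D\bar S\,\D s+(\D s)^TK\,\D s-|\phi|^4\,\bar S\Lambda s-\tfrac12\,\bar S\hat M\bar S^T,
\end{equation}
where
\begin{equation}\label{curlyD}
\D_\mu s=D_\mu\big(|\phi|^2s\big)+\big(H^\dagger D_\mu H\big)s,\qquad H=(\epsilon\phi^*,\phi).
\end{equation}
The row $\bar S$ contains the unprimed spinors $\bar u,\bar d,\bar\nu,\bar e$ of all generations. The column $s$ contains the same number of unprimed spinors, in the conjugate representation. All of them are weak singlets, and the usual doublets are the composites $|\phi|^2Hs$. The constant matrix $\Lambda$ is the square of the Yukawa matrix. The constant matrices $K$ and $\hat M$ act only on neutrinos and vanish in the absence of Majorana masses.

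The Lagrangian (\ref{main}) is polynomial and manifestly ${\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)$ invariant. In unitary gauge it can be arranged so that no vertex has more than five legs, or six with Majorana masses. We show that no Higgs-dependent redefinition of the quarks by flavour matrices can lower the number five.

Polynomiality follows from a short computation. It is less clear that (\ref{main}) is correct at the zeros of $\phi$, where the change of variables is singular. Its vector-like field content even suggests that baryon number is conserved. We prove that on its space of finite action fields (\ref{main}) has exactly the propagators and zero modes of the first order theory. This holds on any closed Riemannian spin 4-manifold, for any gauge field, and for any Higgs field that is non-zero almost everywhere. For generic $\phi$ the space in question is just the completion of the smooth fields $s,\bar S$. The 't~Hooft zero modes \cite{tHooft} appear in this completion.

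The kinetic term of (\ref{main}) degenerates at $\phi=0$, whereas that of \cite{EK} blows up there. One would prefer a Lagrangian that does neither. Our last result is that no such Lagrangian exists, because the relevant index is always even for an elliptic operator of even order, while for three generations it is odd. This addresses the question, raised in \cite{EK}, of whether the unusual Higgs dependence of the second order theory is superficial. The non-polynomiality can be removed, but the breakdown of ellipticity at $\phi=0$ cannot.

Several ingredients are borrowed. Higgs-dressed singlet fermions are due to \cite{FMS}. Rescaling the variables to obtain a polynomial action is known in gravity, see e.g.\ \cite{Katanaev}. In the first order theory, zero modes in the presence of Yukawa couplings and the role of Higgs winding are well understood \cite{KRT,Farhi}. Operators with even symbols have been studied through the projectivized cosphere bundle, see \cite{SS}. To our knowledge the Lagrangian (\ref{main}), the equivalence across Higgs zeros and the obstruction for the SM are new.

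Section \ref{sec:prelim} recalls the construction of \cite{EK} in a gauge covariant notation. Section \ref{sec:poly} derives (\ref{main}), and Section \ref{sec:inter} describes its vertices. The equivalence in all instanton sectors is proved in Section \ref{sec:zeros}, and the obstruction in Section \ref{sec:nogo}. Section \ref{sec:unif} extends the construction to unified models. The standard mathematical facts that we use are stated in the Appendix.

\section{Preliminaries: Integrating out the primed spinors}
\label{sec:prelim}

\subsection{First order Lagrangian}

Our spinor conventions are those of \cite{EK}. A bar is part of the name of an unprimed field, and a dagger produces a primed one. Spinor indices are suppressed, and the contraction of two anticommuting spinors of the same type is symmetric. With $\theta^\mu$ the soldering form, we write $D=\theta^\mu D_\mu$, $\D=\theta^\mu\D_\mu$ and
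\begin{equation}
\nabla:=\im\sqrt2\,D .
\end{equation}
The transpose $\nabla^t$ is defined by $\int(\nabla\psi)\pi=\int\psi\,\nabla^t\pi$. In flat space without gauge fields, for any function $f$,
\begin{equation}\label{box}
\nabla^t(f\nabla\psi)=f\,\Box\psi+\partial_\mu f\,(g^{\mu\nu}+\sigma^{\mu\nu})\,\partial_\nu\psi .
\end{equation}
Here $\sigma^{\mu\nu}=-\sigma^{\nu\mu}$ are traceless spin matrices.

We collect the quark and lepton doublets $Q_i,L_i$ in a column $S$, and the pairs of singlets $(\bar u_i,\bar d_i)$, $(\bar\nu_i,\bar e_i)$ in a row $\bar S$. The $2\times2$ matrix $H=(\epsilon\phi^*,\phi)$ acts on each pair and satisfies
\begin{equation}\label{HH}
H^\dagger H=HH^\dagger=\rho^2,\qquad \rho:=|\phi| .
\end{equation}
The fermionic Lagrangian of the SM with right-handed neutrinos is then
\begin{equation}
\cL_1=-S^\dagger\nabla S-\nabla\bar S\,\bar S^\dagger-\bar SYH^\dagger S-S^\dagger HY^\dagger\bar S^\dagger-\tfrac12\bar SM\bar S^T-\tfrac12\bar S^{\dagger T}M^*\bar S^\dagger .
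\end{equation}
The matrix $Y$ is block diagonal, with blocks $Y_u,Y_d,Y_\nu,Y_e$ acting on the generation index. As in \cite{EK}, it is assumed invertible. The Majorana mass matrix $M$ is symmetric, is supported on the $\bar\nu$ entries, and is otherwise arbitrary.

\subsection{Second order Lagrangian}

Primed and unprimed fields are independent integration variables. We rename the primed ones as $\eta=S^\dagger$ and $\chi=Y^\dagger\bar S^\dagger$, and then replace $\bar S$ by $\bar SY^\dagger$. This gives
\begin{equation}\label{L1}
\cL_1=-\eta\nabla S-\nabla\bar S\,\chi-\eta H\chi-\tfrac12\chi^TK\chi-\bar S\Lambda H^\dagger S-\tfrac12\bar S\hat M\bar S^T,
\end{equation}
with
\begin{equation}
\Lambda=Y^\dagger Y,\qquad K=(Y^*)^{-1}M^*(Y^\dagger)^{-1},\qquad \hat M=Y^\dagger MY^* .
\end{equation}
When $M$ is invertible on the neutrinos, $K$ is the inverse of the complex conjugate of the seesaw matrix $Y_\nu^TM^{-1}Y_\nu$.

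Varying $\eta$ and $\chi$ gives
\begin{equation}\label{primed-eqs}
\nabla S+H\chi=0,\qquad \nabla\bar S+\eta H+\chi^TK=0 .
\end{equation}
Since $\eta$ is a Lagrange multiplier, it is enough to insert $\chi=-H^{-1}\nabla S$ into (\ref{L1}). The result is
\begin{equation}\label{L2}
\cL_2=-2\,D\bar S\,H^{-1}DS+(H^{-1}DS)^TK\,H^{-1}DS-\bar S\Lambda H^\dagger S-\tfrac12\bar S\hat M\bar S^T .
\end{equation}
In unitary gauge $H=\rho$, and (\ref{L2}) is the Lagrangian of \cite{EK}, including its Majorana terms.

\section{Polynomial formulation of the Standard Model}
\label{sec:poly}

\subsection{New variables}

The inverse Higgs matrix enters (\ref{L2}) only in the combination $H^{-1}DS$. One variable can therefore absorb it everywhere. We put
\begin{equation}\label{subst}
S=\rho^2Hs .
\end{equation}
The columns of $H$ are doublets of hypercharge $-1/2$ and $+1/2$. Hence $s$ is a weak singlet, with hypercharges $(2/3,-1/3)$ for quarks and $(0,-1)$ for leptons. This is the representation conjugate to that of $\bar S$. The Leibniz rule and (\ref{HH}) give
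\begin{equation}
H^{-1}D_\mu S=D_\mu(\rho^2s)+\rho^2H^{-1}(D_\mu H)s=D_\mu(\rho^2s)+(H^\dagger D_\mu H)s=\D_\mu s ,
\end{equation}
and also $H^\dagger S=\rho^4s$. Both expressions are polynomial in $\phi,\phi^*$. Inserting them into (\ref{L2}) we obtain (\ref{main}).

The weak gauge field reaches the fermions only through the current $H^\dagger D_\mu H$. The Majorana masses add a perfect square and an ordinary mass term, both with constant coefficients. No vacuum expectation value has been used.

Near the vacuum $\rho=v$ the substitution (\ref{subst}) is local and invertible, so it does not change the S-matrix \cite{KOS}. Its formal Jacobian is ultralocal. For each doublet and each spacetime point, the integral over $\eta,\chi$ gives $(\det H)^2=\rho^4$, independently of $K$, and (\ref{subst}) gives $\rho^{-12}$. The product $\rho^{-8}$ contributes to the action a term proportional to $\delta(0)$, which is absent in dimensional regularization.

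\subsection{Reality conditions}

Like any Lagrangian built from unprimed spinors alone, (\ref{main}) is not Hermitian, and external states must satisfy reality conditions. These are the equations (\ref{primed-eqs}), with $\chi=\Lambda\bar S^\dagger$ and $\eta=\rho^2s^\dagger H^\dagger$:
\begin{equation}\label{reality}
\Lambda\bar S^\dagger=-\im\sqrt2\,\D s,\qquad \rho^4s^\dagger=-\im\sqrt2\,\big(D\bar S-(\D s)^TK\big).
\end{equation}
They are polynomial as well.

\subsection{Unitary gauge}

In unitary gauge, or equivalently in the gauge-invariant bosonic variables used in \cite{EK}, $\rho$ is itself an independent field. One power of it can then be saved. With $\hat s=\rho s$, so that $S=\rho^2\hat s$, we have
\begin{equation}\label{unitary}
\cL=-2\,D\bar S\,\D s+(\D s)^TK\,\D s-\rho^3\,\bar S\Lambda\hat s-\tfrac12\bar S\hat M\bar S^T,\qquad
\D_\mu s=\rho\,D_\mu\hat s+2(\partial_\mu\rho)\,\hat s .
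\end{equation}
The derivative acting on $\hat s$ is that of a doublet, and contains the $W^\pm$ and $Z$ fields.

\section{Interactions}
\label{sec:inter}

\subsection{Vertices}

Put $\rho=v+h$ in (\ref{unitary}). By (\ref{box}), the free operator is a constant flavour matrix times $\Box$, plus another constant flavour matrix. All propagators are therefore proportional to $\epsilon_{AB}$, also when Majorana masses are present.

The first term of (\ref{unitary}) is linear in $\rho$ and at most quadratic in the gauge fields. The Dirac mass term is cubic in $\rho$. These vertices thus have at most five legs. The $K$ term has at most six.

As a check, take one Dirac fermion with $\Lambda=m^2/v^2$, switch off the gauge fields and replace $\hat s$ by $\hat s/v$. The complete Lagrangian is
\begin{equation}
\cL=\nabla\bar S\,\nabla\hat s-m^2\bar S\hat s+\frac1v\,\nabla\bar S\,\big(2\nabla(h\hat s)-h\nabla\hat s\big)-m^2\Big(\frac{3h}{v}+\frac{3h^2}{v^2}+\frac{h^3}{v^3}\Big)\bar S\hat s .
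\end{equation}
On the free mass shell $\int\nabla\bar S\,\nabla(h\hat s)=m^2\int h\bar S\hat s$, so the cubic vertex reduces to $-(h/v)(\nabla\bar S\,\nabla\hat s+m^2\bar S\hat s)$. The canonically normalized first order fields are $\xi=\sqrt m\,\hat s$ and $\bar\xi=\sqrt m\,\bar S$. They obey $\nabla\xi=-m\bar\xi^\dagger$ and $\nabla\bar\xi=-m\xi^\dagger$. The vertex becomes $-(m/v)\,h\,(\bar\xi\xi+\xi^\dagger\bar\xi^\dagger)$, the usual Hermitian Yukawa coupling.

\subsection{Five legs are necessary}

Consider the quark part of (\ref{L2}) in unitary gauge, and any redefinition
\begin{equation}
Q=\alpha(\rho)\,q,\qquad \bar Q=\bar q\,\beta(\rho).
\end{equation}
Here $\alpha,\beta$ are $n\times n$ flavour matrices, smooth and invertible for $\rho>0$. Suppose that the new Lagrangian is polynomial up to a total derivative. Then so is the field equation obtained by varying $\bar q$. Without gauge fields it reads
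\begin{equation}
\beta\,\nabla^t\big(\rho^{-1}\nabla(\alpha q)\big)-\rho\,\beta\Lambda\alpha\,q=0 .
\end{equation}
By (\ref{box}), the coefficient of $\sigma^{\mu\nu}\partial_\mu\rho\,\partial_\nu q$ is $-P$, and the coefficient of the term without derivatives is $-U$, where
\begin{equation}
P=\rho^{-2}\beta\alpha,\qquad U=\rho\,\beta\Lambda\alpha .
\end{equation}
Both matrices must be polynomial in $\rho$. They satisfy
\begin{equation}
\det U=\rho^{3n}\det P\,\det\Lambda\neq0 .
\end{equation}
So $\det U$ has degree at least $3n$, and some entry of $U$ has degree at least three. That entry gives a vertex with two fermion legs and at least three Higgs legs. The Lagrangian (\ref{unitary}) attains this bound.

\section{Zeros of the Higgs field}
\label{sec:zeros}

So far we have assumed that $\phi\neq0$. We now drop this assumption.

\subsection{The first order problem}

Let $X$ be a closed Riemannian spin 4-manifold, carrying arbitrary smooth gauge and Higgs fields. The Higgs field is a section of a Hermitian bundle $V$ of rank two. The instanton number
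\begin{equation}
k=\int_Xc_2(V)
\end{equation}
is the Euler number of $V$, and so counts the zeros of a generic $\phi$ with signs. The spinors $S$, $s$ and $\bar S$ take values in
\begin{equation}
F=V\otimes C,\qquad E=(\det V\oplus\C)\otimes C,\qquad E^*,
\end{equation}
respectively, and $H$ maps $E$ to $F$. The bundle $C$ carries the colour and generation indices. For $N_g$ generations its quark part has rank $3N_g$, and its lepton part consists of $N_g$ copies of $(\det V)^{-1}$.

Write $\psi=(S,\bar S^T)$ and $\pi=(\eta^T,\chi)$. Then (\ref{L1}) is
\begin{equation}\label{general}
\cL_1=-\pi\nabla\psi-\tfrac12\pi\cN\pi-\tfrac12\psi\cM\psi,\qquad
\cN=\begin{pmatrix}0&H\\H^T&K\end{pmatrix},\qquad
\cM=\begin{pmatrix}0&H^*\Lambda^T\\ \Lambda H^\dagger&\hat M\end{pmatrix}.
\end{equation}
On $X$ the operator $\nabla$ is a non-zero multiple of the chiral Dirac operator. A quadratic Grassmann action is the same thing as an antisymmetric bilinear form on ordinary sections, and from now on we work with the latter. We write $\langle\cdot,\cdot\rangle$ for the complex bilinear pairing that contracts all indices and integrates over $X$. With a source $j$ for the unprimed fields, the first order equations are
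\begin{equation}\label{first}
\nabla\psi+\cN\pi=0,\qquad \nabla^t\pi+\cM\psi=j .
\end{equation}
This is an elliptic system with smooth coefficients, whether or not $\phi$ has zeros.

\subsection{Fields of finite action}

Assume that $\phi\ne0$ almost everywhere. We factorize
\begin{equation}\label{fact}
\cN=GJG^T,\qquad G=\begin{pmatrix}H&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&K\end{pmatrix},\qquad J^{-1}=\begin{pmatrix}-K&1\\1&0\end{pmatrix}.
\end{equation}
In this subsection and the next we use only three properties: $G$ is bounded, $G$ is invertible almost everywhere, and $J$ is symmetric and bounded with bounded inverse.

Let $L^2_1$ be the Sobolev space of fields with one square integrable derivative. Define
\begin{equation}
\cE=\{\psi\in L^2_1:\ \nabla\psi=Gt\ \text{ for some }t\in L^2\},\qquad \|\psi\|_\cE^2=\|\psi\|^2+\|t\|^2 .
\end{equation}
The field $t$ is unique, and we write $t=T\psi$. In the polynomial variables $T\psi=\im\sqrt2\,(\D s,D\bar S^T)$. Thus the norm is equivalent to
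\begin{equation}\label{norm}
\int_X\Big(|\D s|^2+|D\bar S|^2+\rho^6|s|^2+|\bar S|^2\Big),
\end{equation}
and every term of (\ref{main}) is integrable on $\cE$. By the elliptic estimate for $\nabla$, the space $\cE$ is complete and is continuously included in $L^2_1$. Its inclusion in $L^2$ is therefore compact.

The bilinear form defined by minus the Lagrangian (\ref{main}) is
\begin{equation}\label{form}
\cB(\psi',\psi)=-\langle T\psi',J^{-1}T\psi\rangle+\langle\psi',\cM\psi\rangle .
\end{equation}
The second order field equation is
\begin{equation}\label{second}
\cB(\psi',\psi)=\langle\psi',j\rangle\qquad\text{for all }\psi'\in\cE .
\end{equation}

We need the kernel and range of $T:\cE\to L^2$. Clearly $\ker T=\ker\nabla$. A field $t$ is in the range exactly when $Gt\in\ran\nabla$, that is, when $\langle Gt,\zeta\rangle=0$ for all $\zeta\in\ker\nabla^t$. Hence $\ran T$ is the annihilator of the finite-dimensional space $G^T\ker\nabla^t$. It follows that $T$ is Fredholm and that
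\begin{equation}\label{ann}
\langle T\psi',u\rangle=0\ \text{ for all }\psi'\in\cE\quad\Longleftrightarrow\quad u\in G^T\ker\nabla^t .
\end{equation}
Regarded as a map from $\cE$ to its dual, the first term of (\ref{form}) is a product of Fredholm operators and the second term is compact. So $\cB$ is Fredholm.

\subsection{Equivalence with the first order theory}
\label{sec:equiv}

The precise statement is the following.

\medskip
\noindent{\it For every smooth source $j$, the map $(\psi,\pi)\mapsto\psi$ is a bijection from the smooth solutions of (\ref{first}) to the solutions $\psi\in\cE$ of (\ref{second}).}
\medskip

Let $(\psi,\pi)$ be a smooth solution of (\ref{first}). Then $\nabla\psi=-GJG^T\pi$, so $\psi\in\cE$ and $T\psi=-JG^T\pi$. For any $\psi'\in\cE$,
\begin{equation}
-\langle T\psi',J^{-1}T\psi\rangle=\langle T\psi',G^T\pi\rangle=\langle\nabla\psi',\pi\rangle=\langle\psi',\nabla^t\pi\rangle .
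\end{equation}
The integration by parts is allowed because $\psi'\in L^2_1$. Adding the mass term gives (\ref{second}). The map is injective, since $\psi=0$ implies $\cN\pi=0$ and $\cN$ is invertible almost everywhere.

Conversely, let $\psi\in\cE$ solve (\ref{second}), and put $f=j-\cM\psi\in L^2$. Then
\begin{equation}\label{step}
-\langle T\psi',J^{-1}T\psi\rangle=\langle\psi',f\rangle\qquad\text{for all }\psi'\in\cE .
\end{equation}
Choosing $\psi'\in\ker\nabla$ shows that $f$ annihilates $\ker\nabla$. Hence $f=\nabla^t\pi_0$ for some $\pi_0\in L^2_1$. The right-hand side of (\ref{step}) then equals $\langle\nabla\psi',\pi_0\rangle=\langle T\psi',G^T\pi_0\rangle$. By (\ref{ann}) there is a $\zeta\in\ker\nabla^t$ such that
\begin{equation}
J^{-1}T\psi+G^T\pi_0=-G^T\zeta .
\end{equation}
Put $\pi=\pi_0+\zeta$. Then $\nabla\psi=GT\psi=-\cN\pi$ and $\nabla^t\pi=f$. So $(\psi,\pi)\in L^2_1$ solves (\ref{first}) on all of $X$, including the zeros of $\phi$. By elliptic regularity it is smooth. This completes the proof.

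Taking $j=0$, the two theories have the same zero modes. For general $j$ they have the same solutions, and hence the same propagator of the unprimed fields modulo zero modes. These data determine a Gaussian Berezin integral up to a factor independent of the source. Up to that factor, all correlation functions of $S$ and $\bar S$ therefore agree in every such background. Correlation functions of the primed fields at separated points follow from the first equation in (\ref{first}).

\subsection{No boundary conditions at the zeros}

Suppose now that the zeros of $\phi$ are non-degenerate, as they are for generic $\phi$. They form a finite set $Z$, and $\rho$ is comparable to the distance $r$ from $Z$. We show that in this case $\cE$ has a simpler description.

\medskip
\noindent{\it The space $\cE$ is the completion of the smooth fields $(s,\bar S)$ in the norm (\ref{norm}). The same completion is obtained from smooth fields that vanish near $Z$.}
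\medskip

Every smooth pair $(s,\bar S)$ belongs to $\cE$. Conversely, a smooth $\psi$ vanishing near $Z$ comes from the smooth field $s=\rho^{-4}H^\dagger S$. It is thus enough to prove that such $\psi$ are dense in $\cE$.

Let $\psi\in\cE$. The range of $T$ is closed and has finite codimension. By fact (d) of the Appendix, $T\psi$ is therefore the $L^2$ limit of smooth fields $t_n\in\ran T$ that vanish near $Z$. Choose $\psi_n\in\cE$ with $T\psi_n=t_n$ and with the same $L^2$ projection onto $\ker\nabla$ as $\psi$. Since $T$ is Fredholm, $\psi_n\to\psi$ in $\cE$. Each $\psi_n$ is smooth, because $\nabla\psi_n=Gt_n$ is smooth.

It remains to cut off a smooth $\psi\in\cE$ near $Z$. Fix a smooth function $\vartheta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\vartheta_\varepsilon=\vartheta(\ln r/\ln\varepsilon)$. Its differential is supported in $\varepsilon^2\le r\le\varepsilon$ and is bounded by $c/(r|\ln\varepsilon|)$. We have
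\begin{equation}
T(\psi-\vartheta_\varepsilon\psi)=(1-\vartheta_\varepsilon)T\psi-G^{-1}(\nabla\vartheta_\varepsilon)\psi .
\end{equation}
The first term tends to zero in $L^2$, as does $(1-\vartheta_\varepsilon)\psi$. Since $\psi$ is bounded and $|G^{-1}|\le c/r$, the squared norm of the second term is at most
\begin{equation}
\frac{c'}{(\ln\varepsilon)^2}\int_{\varepsilon^2}^{\varepsilon}\frac{r^3\,dr}{r^4}=\frac{c'}{|\ln\varepsilon|}\longrightarrow0 .
\end{equation}
This proves the claim. The estimate is borderline in four dimensions, which is why the cutoff has to be logarithmic.

The Lagrangians (\ref{main}) and (\ref{L2}) agree on fields that vanish near $Z$. So the result also gives a meaning to the Lagrangian of \cite{EK} in instanton backgrounds. It has a unique continuous extension to $\cE$, and this extension is (\ref{form}).

\subsection{Baryon number violation}

In the quark sector $K=\hat M=0$, and $\cB$ pairs $s$ with $\bar S$. Let $n_Q$ and $n_{\bar Q}$ be the numbers of zero modes of these two fields. By Section \ref{sec:equiv}, $n_Q$ is the dimension of the kernel of
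\begin{equation}
(S,\chi)\mapsto\big(\nabla S+H\chi,\ \nabla^t\chi+\Lambda H^\dagger S\big),
\end{equation}
and $n_{\bar Q}$ is the dimension of the kernel of its transpose. Terms without derivatives do not affect the index, so $n_Q-n_{\bar Q}=\ind\nabla_F-\ind\nabla_E$. In four dimensions $\ch V-\ch(\det V)-1=-c_2(V)$. The index theorem, applied to the quark part of $C$, gives
\begin{equation}\label{index}
n_Q-n_{\bar Q}=\int_X\hat A(X)\,\ch C\,\big(\ch V-\ch(\det V)-1\big)=-3N_g\,k .
\end{equation}
Thus baryon number is violated by $N_g|k|$ units, as it should be. For leptons without Majorana masses the same calculation gives $-N_gk$.

A local model shows where the imbalance comes from. Take one doublet on ${\mathbb R}^4$, with no gauge field, $\Lambda=y^2$, $y>0$, and $K=\hat M=0$. Let $H=x^\mu e_\mu$, where $e_\mu=(\im\sigma_1,\im\sigma_2,\im\sigma_3,1)$, so that $\rho=r$. Write $S$ and $\chi$ as $2\times2$ matrices whose right index is the spinor index. For a suitable orientation and choice of bases, $\nabla S=\partial_\mu S\,e_\mu$ and $\nabla^t\chi=\partial_\mu\chi\,e_\mu^\dagger$. Then $S=e^{-yr^2/2}\,{\bf 1}$ and $\chi=yS$ solve
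\begin{equation}
\nabla S+H\chi=0,\qquad\nabla^t\chi+y^2H^\dagger S=0 .
\end{equation}
This is the four-dimensional analogue of the vortex mode of \cite{JR}. In the polynomial variables it is
\begin{equation}
s=\frac{H^\dagger}{r^4}\,e^{-yr^2/2},\qquad \im\sqrt2\,\D s=-y\,e^{-yr^2/2}\,{\bf 1}.
\end{equation}
The field $s$ has a pole of order three, yet its norm (\ref{norm}) is finite. The norm admits such poles for $s$ and not for $\bar S$. This is how a vector-like set of fields acquires a non-zero index.

\section{The kinetic term must degenerate}
\label{sec:nogo}

We now ask whether some other second order formulation, perhaps with additional fields, could be regular at $\phi=0$. Consider an action that is quadratic in finitely many fields. They may have any spin, may be anticommuting or commuting, and transform in finite-dimensional representations of the gauge group. Lorentz invariance is not required. We call the action {\it regular of even order} if the following conditions hold.
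\begin{enumerate}
\item It is gauge and translation invariant, and its kinetic operator is a differential operator of even order $m$.
\item The coefficients of this operator are smooth functions of $\phi$, the field strengths and finitely many of their covariant derivatives, near the point where all of these vanish.
\item At that point the principal symbol $\Sigma(p)$ is invertible for every Euclidean momentum $p\ne0$.
\end{enumerate}

We test such an action on a flat 4-torus, with an ${\rm SU}(2)$ gauge field of instanton number $k$, a Higgs field, and no other gauge fields. Colour is then a global symmetry acting on the zero modes. Let $\tau$ be the number of colour triplets among them minus the number of antitriplets, with commuting fields counted negatively. By (\ref{index}), the SM has
\begin{equation}\label{tauSM}
\tau=-N_g\,k
\end{equation}
in every such background. This number fixes the net quark content of the 't~Hooft vertex, and an equivalent formulation must reproduce it. We prove the following.

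\medskip
\noindent{\it For a regular action of even order, $\tau$ is even in all sufficiently weak backgrounds. If $\Sigma(p)$ is $|p|^m$ times a constant matrix, then $\tau=0$ in these backgrounds.}
\medskip

Here ``weak'' means that $\phi$, the field strength and the relevant derivatives are uniformly small. Weak backgrounds exist for every $k$. One takes any background on the unit torus, stretches the torus by a large factor $\ell$, and divides $\phi$ by $\ell$.

In a weak background the principal symbol is uniformly close to $\Sigma(p)$ on $|p|=1$. The kinetic operator is therefore elliptic, and linear interpolation deforms its symbol into $\Sigma(p)$ through invertible, colour-invariant symbols.

We may treat commuting and anticommuting fields separately. The kinetic operator commutes with colour, so it restricts to operators $\Delta_{3}$ and $\Delta_{\bar3}$ on the multiplicity spaces of triplets and antitriplets. As it comes from a quadratic action, it is symmetric or antisymmetric. Hence $\Delta_{\bar3}$ is, up to sign, the transpose of $\Delta_3$. The contribution to $\tau$ is thus $\pm\ind\Delta_3$.

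The point at which $\Sigma$ is evaluated is fixed by the weak ${\rm SU}(2)$, so $\Sigma(p)$ is ${\rm SU}(2)$ equivariant. By Schur's lemma its triplet part is a sum over isospins $I$,
\begin{equation}
\Sigma_3(p)=\bigoplus_I\Sigma_I(p)\otimes1_{V_I},
\end{equation}
where $V_I$ is the bundle of isospin $I$. Each $\Sigma_I$ maps the unit sphere $S^3$ to some ${\rm GL}(n,\C)$, and has a winding number $w_I$. By fact (c) of the Appendix, it is stably homotopic to $|w_I|$ copies of the Weyl symbol or of its adjoint. Therefore
\begin{equation}\label{windings}
\ind\Delta_3=\pm\sum_Iw_I\,\ind\nabla_{V_I}.
\end{equation}

Since $m$ is even, $\Sigma_I(-p)=\Sigma_I(p)$. So $\Sigma_I$ descends to a map $\tilde\Sigma_I$ on ${\mathbb{RP}}^3$. This manifold is orientable, and the projection $S^3\to{\mathbb{RP}}^3$ has degree two. If $x_3\in H^3({\rm GL}(n,\C);{\mathbb Z})$ is the class that measures the winding number, then
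\begin{equation}
w_I=(\Sigma_I^*x_3)[S^3]=2\,(\tilde\Sigma_I^*x_3)[{\mathbb{RP}}^3]\in2{\mathbb Z}.
\end{equation}
Every term of (\ref{windings}) is even, and so is $\tau$. If $\Sigma$ is constant on the sphere, all $w_I$ vanish. This completes the proof.

Now compare with (\ref{tauSM}) at $k=1$. No regular action of even order is equivalent to the SM with an odd number of generations. If the leading term is a Laplacian, the same is true for any number of generations. The Lagrangian (\ref{L2}) escapes by violating condition 2, and (\ref{main}) by violating condition 3.

In particular, suppose that a gauge-invariant second order Lagrangian is renormalizable by power counting, with fermions of dimension one and propagators falling as $1/p^2$. Its two-derivative fermion terms already have dimension four, so their coefficients cannot depend on $\phi$. Such a Lagrangian is regular of order two, and cannot describe the three-generation SM.

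\section{Unification}
\label{sec:unif}

The two constructions extend to other gauge theories with Yukawa couplings. Any such theory has the form of $\cL_1$ in (\ref{general}), with $\cN$ and $\cM$ symmetric and polynomial in the scalars. Assume that $\det\cN$ is not identically zero. Choose an invariant polynomial $b(\phi)$, not identically zero, for which $b\,\cN^{-1}$ is polynomial. The choice $b=|\det\cN|^2$ always works. Integrating out $\pi$ gives
\begin{equation}
\cL_2=-D\psi\,\cN^{-1}D\psi-\tfrac12\psi\cM\psi ,
\end{equation}
and the substitution $\psi=b\,\cN s$ turns this into
\begin{equation}\label{gut}
\cL=-\D s\,\cN\,\D s-\tfrac12b^2\,s\,\cN\cM\cN s,\qquad \D_\mu s=D_\mu(bs)+(b\,\cN^{-1})(D_\mu\cN)s .
\end{equation}
This is polynomial. For example, take ${\rm Spin}(10)$ with fermions in the ${\bf 16}$ and a real Higgs field in the ${\bf 10}$. Then $\cN$ is an invertible Yukawa matrix times Clifford multiplication by $\phi$, and one can take $b=|\phi|^2$.

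The equivalence of Section \ref{sec:equiv} also holds in any background where $\cN$ is invertible almost everywhere. One replaces (\ref{fact}) by
\begin{equation}
G=(\cN\cN^\dagger)^{1/4},\qquad J=G^{-1}\cN(G^T)^{-1}.
\end{equation}
At a point where $\cN=UdU^T$, with $U$ unitary and $d$ positive diagonal, one finds $J=UU^T$. So $J$ is symmetric and unitary, and the proof applies unchanged on the corresponding space $\cE$.

\section{Discussion}

We have shown that the second order Standard Model can be written with finitely many vertices, with manifest gauge invariance and with Majorana masses included. It remains equivalent to the first order theory when the Higgs field has zeros, and it reproduces the zero modes behind baryon number violation. Its failure to be elliptic at $\phi=0$ is forced by those same zero modes.

Our results have two limits. First, the equivalence concerns zero modes and correlation functions in an arbitrary bosonic background. We have not regularized the overall determinant. That requires a prescription for closed loops at coincident points, in the second order theory as in the first order one. For nowhere singular Dirac mass matrices the relation between the determinants is given in \cite{Salcedo}. Extending it across the zeros of $\phi$ is a natural next problem, and $\cE$ is the space on which to pose it.

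Second, (\ref{main}) is polynomial but is not renormalizable by power counting. Section \ref{sec:nogo} shows that this cannot be repaired within local, manifestly gauge-invariant second order actions in four dimensions. The argument does not apply to formulations that agree with the SM only in perturbation theory, that realize the gauge symmetry non-locally, or that use an extra dimension as in \cite{Yonekura}.

\appendix
\section{Standard facts used in the proofs}

Facts (a)--(c) can be found in \cite{AS,LM}.

\begin{enumerate}
\item[(a)] A first order elliptic operator $A$ with smooth coefficients on a closed manifold is Fredholm from $L^2_1$ to $L^2$. Its range is the annihilator of the kernel of its transpose. If $\psi$ and $A\psi$ are in $L^2$, then $\psi\in L^2_1$ and $\|\psi\|_{L^2_1}\le c\,(\|\psi\|+\|A\psi\|)$. If $A\psi$ is smooth, so is $\psi$. The inclusion $L^2_1\subset L^2$ is compact.

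\item[(b)] The index of an elliptic operator is additive under direct sums and depends only on the stable homotopy class of its principal symbol. For the chiral Dirac operator twisted by a bundle $R$ it is $\ind\nabla_R=\int_X\hat A(X)\,\ch R$. We orient $X$ so that this holds with the sign shown.

\item[(c)] For $n\ge2$ one has $\pi_3({\rm GL}(n,\C))={\mathbb Z}$, generated by the Weyl symbol $p\mapsto p^\mu e_\mu$. The corresponding winding number is obtained by evaluating a class $x_3\in H^3({\rm GL}(n,\C);{\mathbb Z})$. A map into ${\rm GL}(1,\C)$ is included by adding an identity block.

\item[(d)] Let ${\mathcal R}$ be a closed subspace of finite codimension in a Hilbert space, and let ${\mathcal A}$ be a dense subspace. Then ${\mathcal A}\cap{\mathcal R}$ is dense in ${\mathcal R}$. Indeed, ${\mathcal A}$ maps onto the finite-dimensional quotient by ${\mathcal R}$, so it contains a complement of ${\mathcal R}$. The projection onto ${\mathcal R}$ along this complement is continuous and maps ${\mathcal A}$ into ${\mathcal A}\cap{\mathcal R}$.
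\end{enumerate}

\begin{thebibliography}{99}

\bibitem{FG}
R.~P.~Feynman and M.~Gell-Mann, ``Theory of the Fermi interaction,'' Phys.\ Rev.\ {\bf 109}, 193 (1958).

\bibitem{Brown}
L.~M.~Brown, ``Two-component fermion theory,'' Phys.\ Rev.\ {\bf 111}, 957 (1958).

\bibitem{Morgan}
A.~G.~Morgan, ``Second order fermions in gauge theories,'' Phys.\ Lett.\ B {\bf 351}, 249 (1995) [hep-ph/9502230].

\bibitem{CS}
G.~Chalmers and W.~Siegel, ``Simplifying algebra in Feynman graphs, Part I: Spinors,'' Phys.\ Rev.\ D {\bf 59}, 045012 (1999) [hep-ph/9708251].

\bibitem{EK}
J.~Espin and K.~Krasnov, ``Second Order Standard Model,'' arXiv:1308.1278.

\bibitem{Espin}
J.~Espin, ``Second-Order Fermions,'' PhD thesis, University of Nottingham (2015), arXiv:1509.05914; ``Second-Order Fermions and the Standard Model,'' arXiv:1502.00092.

\bibitem{Salcedo}
L.~L.~Salcedo, ``The invariant factor of the chiral determinant,'' arXiv:0807.1696.

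\bibitem{Yonekura}
K.~Yonekura, ``Second-order formulation of chiral fermions with a local boundary condition,'' arXiv:2611.25749.

\bibitem{tHooft}
G.~'t~Hooft, ``Symmetry breaking through Bell--Jackiw anomalies,'' Phys.\ Rev.\ Lett.\ {\bf 37}, 8 (1976).

\bibitem{FMS}
J.~Fr\"ohlich, G.~Morchio and F.~Strocchi, ``Higgs phenomenon without symmetry breaking order parameter,'' Nucl.\ Phys.\ B {\bf 190}, 553 (1981).

\bibitem{Katanaev}
M.~O.~Katanaev, ``Polynomial form of the Hilbert--Einstein action,'' gr-qc/0507026.

\bibitem{KRT}
N.~V.~Krasnikov, V.~A.~Rubakov and V.~F.~Tokarev, ``Zero-fermion modes in models with spontaneous symmetry breaking,'' J.\ Phys.\ A {\bf 12}, L343 (1979).

\bibitem{Farhi}
E.~Farhi, J.~Goldstone, S.~Gutmann, K.~Rajagopal and R.~Singleton, ``Fermion production in the background of Minkowski space classical solutions in spontaneously broken gauge theory,'' hep-ph/9410365.

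\bibitem{SS}
A.~Yu.~Savin and B.~Yu.~Sternin, ``Elliptic operators in even subspaces,'' math/9907027.

\bibitem{KOS}
S.~Kamefuchi, L.~O'Raifeartaigh and A.~Salam, ``Change of variables and equivalence theorems in quantum field theories,'' Nucl.\ Phys.\ {\bf 28}, 529 (1961).

\bibitem{JR}
R.~Jackiw and P.~Rossi, ``Zero modes of the vortex-fermion system,'' Nucl.\ Phys.\ B {\bf 190}, 681 (1981).

\bibitem{AS}
M.~F.~Atiyah and I.~M.~Singer, ``The index of elliptic operators: I, III,'' Ann.\ Math.\ {\bf 87}, 484 and 546 (1968).

\bibitem{LM}
H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry}, Princeton University Press (1989).

\end{thebibliography}

\end{document}
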